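\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Pe}{Pe}
\DeclareMathOperator*{\osc}{osc}
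\DeclareMathOperator*{\essosc}{ess\,osc}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Sharp H\"older regularity for bounded, signed entropy solutions to conservation laws with critical nonlinear fractional diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when bounded entropy solutions of
\[
\partial_t u+\dv f(u)+(-\Delta)^{1/2}\varphi(u)=0
\]
obey a scale invariant H\"older estimate, for $f$ continuous and $\varphi$ increasing and doubling. In every dimension, this happens exactly when the distance of $f$ from its chords is controlled by the increments of $\varphi$. For linear diffusion, the condition says that $f$ lies in the Zygmund class. For $\varphi(u)=|u|^{m-1}u$ and a flux of power $q>1$, solutions are H\"older continuous when $m\le q$. When $m>q$, the optimal modulus of continuity is $|\log r|^{-1/(m-q)}$, and for the flux $|u|^q$ it is attained by a solution with smooth, compactly supported initial data.
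\end{abstract}

\tableofcontents

\section{Introduction}

This article concerns the regularity of bounded, possibly sign-changing entropy solutions of
\begin{equation}\label{maineq}
\partial_t u+\dv f(u)+(-\Delta)^{1/2}\varphi(u)=0,\qquad x\in\RR^n,\ n\geq1,
\end{equation}
where $f:\RR\to\RR^n$ is continuous and $\varphi:\RR\to\RR$ is continuous and strictly increasing. Solutions take values in a fixed compact interval $\cI$. To each interval $I=[a,b]\subset\cI$ with $a<b$ we attach the quantities
\[
\Phi(I):=\varphi(b)-\varphi(a),\qquad \sigma_I:=\frac{f(b)-f(a)}{b-a},\qquad E(I):=\max_{s\in I}|f(s)-f(a)-\sigma_I(s-a)|,
\]
and the \emph{P\'eclet number} $\Pe(I):=E(I)/\Phi(I)$. We assume that $\varphi$ is \emph{doubling}: for some $N\geq1$ and $\beta\in(0,\frac12]$,
\begin{equation}\label{doubling}
\frac1N\Big(\frac{|J|}{|I|}\Big)^{1/\beta}\le\frac{\Phi(J)}{\Phi(I)}\le N\Big(\frac{|J|}{|I|}\Big)^{\beta}\qquad\text{for all intervals } J\subset I\subset\cI.
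\end{equation}
This holds for $|u|^{m-1}u$ with any $m>0$ and for every increasing real analytic function. The intrinsic cylinders of the equation move with the Rankine--Hugoniot velocity $\sigma_I$. For $z_o=(x_o,t_o)$ they are
\[
Q^I_\varrho(z_o):=\Big\{(x,t):\ |x-x_o-\sigma_I(t-t_o)|<\varrho,\quad t_o-\frac{|I|}{\Phi(I)}\varrho<t<t_o\Big\}.
\]
Our first theorem characterizes the equations that have a H\"older estimate in these cylinders. Entropy solutions are understood in the sense of Definition~\ref{defsol}.

\begin{theorem}\label{thmA}
Assume \eqref{doubling}. The following statements are equivalent.
\begin{enumerate}[(i)]
\item There is $P\geq1$ such that $\Pe(I)\le P$ for every interval $I\subset\cI$.
\item There are $C\geq 1$ and $\alpha\in(0,1)$ such that, for every interval $I\subset\cI$, every entropy solution in a cylinder $Q^I_R(z_o)$ with values in $I$ satisfies
\[
\essosc_{Q^I_\varrho(z_o)}u\le C\Big(\frac\varrho R\Big)^\alpha|I|\qquad\text{for }0<\varrho\le R.
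\]
\item There is $\theta\in(0,1)$ such that, for all $I$ and $u$ as in (ii), $\essosc_{Q^I_{\theta R}(z_o)}u\le\frac12|I|$.
\end{enumerate}
If (i) holds, then $C$ and $\alpha$ depend only on $n,N,\beta,P$, and every entropy solution with values in $\cI$ is locally H\"older continuous in space and time.
\end{theorem}

When the P\'eclet numbers are unbounded, their growth gives a logarithmic modulus.

\begin{theorem}\label{thmB}
Assume \eqref{doubling}. Let $f$ be Lipschitz on $\cI$, and suppose that for some $P\geq1$ and $\kappa>0$,
\begin{equation}\label{growth}
|I|\,\essosc_I f'\le P\Big(\frac{|\cI|}{|I|}\Big)^{\kappa}\Phi(I)\qquad\text{for all intervals }I\subset\cI.
\end{equation}
Then every entropy solution in $Q_R^{\cI}(z_o)$ with values in $\cI$ satisfies
\begin{equation}\label{logmod}
\essosc_{Q^{\cI}_\varrho(z_o)}u\le C\,|\cI|\Big(1+\log\frac R\varrho\Big)^{-1/\kappa}\qquad\text{for }0<\varrho\le R,
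\end{equation}
with $C=C(n,N,\beta,P,\kappa)$.
\end{theorem}

For power laws and for analytic nonlinearities, the two theorems give a complete classification.

\begin{corollary}\label{corC}
Consider either of the following situations.
\begin{enumerate}[(a)]
\item $\varphi(u)=|u|^{m-1}u$ with $m>0$, and $f(u)=|u|^qe$ or $f(u)=|u|^{q-1}u\,e$ with $q>1$ and $|e|=1$. Let $\cI=[-M,M]$ and $\kappa:=(m-q)_+$.
\item $f$ and $\varphi$ are real analytic near $\cI$. At each zero $s_i\in\cI$ of $\varphi'$, let $m_i-1$ and $q_i-2\in[0,\infty]$ be the orders of vanishing of $\varphi'$ and $f''$. Let $\kappa:=\max_i(m_i-q_i)_+$, with $\kappa:=0$ if there are no zeros.
\end{enumerate}
If $\kappa=0$, entropy solutions with values in $\cI$ are locally H\"older continuous. If $\kappa>0$, they satisfy \eqref{logmod}, and this modulus is optimal. Namely, there are $c>0$ and a neighbourhood $\cO$ of the origin in $\RR^{n+1}$ such that, for every small $\varrho>0$, some continuous entropy solution in $\cO$ with values in $\cI$ has
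\[
\osc_{B_\varrho}u(\cdot,0)\geq c\,|\log\varrho|^{-1/\kappa}.
\]
\end{corollary}

The logarithmic modulus also arises from smooth data in the Cauchy problem.

\begin{theorem}\label{thmD}
Let $n=1$, $f(u)=|u|^q$ and $\varphi(u)=|u|^{m-1}u$ with $m>q>1$. There exist $u_o\in C_c^\infty(\RR)$, times $0<T_o<T$, a constant $c>0$, and sequences $x_i\downarrow0$ and $t_i\in[T_o,T]$, such that the entropy solution with initial datum $u_o$ satisfies
\[
|u(x_i,t_i)-u(-x_i,t_i)|\geq c\,|\log x_i|^{-1/(m-q)}.
\]
In particular, $u$ is not locally H\"older continuous in $\RR\times(0,\infty)$.
\end{theorem}

Thus the Burgers equation with diffusion $(-\Delta)^{1/2}(|u|^{m-1}u)$ has only H\"older continuous bounded entropy solutions if and only if $m\le2$.

\begin{remark}
For $\varphi(u)=u$, condition (i) of Theorem~\ref{thmA} is the Zygmund condition
\[
|f(s+h)+f(s-h)-2f(s)|\le Ch\qquad\text{whenever }[s-h,s+h]\subset\cI.
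\]
Indeed, the left side is at most $2E([s-h,s+h])$. Conversely, under this condition the dyadic piecewise affine interpolants of $f$ on $I$ of generations $i$ and $i+1$ differ by at most $C2^{-i-1}|I|$, so $E(I)\le C|I|$. Theorem~\ref{thmA} therefore covers nowhere differentiable fluxes such as $\sum_i2^{-i}\cos(2^iu)\,e$.
\end{remark}

\begin{remark}
We assume throughout that solutions are bounded in all of space. Condition \eqref{doubling} excludes functions $\varphi$ that are constant on an interval, where \eqref{maineq} is hyperbolic and has shocks. For general $f$, the necessity of (i) concerns the scale invariant estimates (ii) and (iii); we do not claim that it is necessary for the H\"older continuity of each individual solution.
\end{remark}

\subsection{Earlier work on the problem}

Conservation laws with the linear diffusion $(-\Delta)^{\lambda/2}u$ were studied by Biler, Funaki and Woyczy\'nski \cite{BFW}. Solutions are smooth when $\lambda>1$ \cite{DGV}, and shocks can form when $\lambda<1$ \cite{ADV,KNS,DDL}. At the critical order $\lambda=1$, global regularity for the Burgers flux is due to Kiselev, Nazarov and Shterenberg \cite{KNS} and to Dong, Du and Li \cite{DDL}. Chan and Czubak \cite{CC} treated several dimensions by the method of Caffarelli and Vasseur \cite{CV}. The H\"older estimate of Silvestre \cite{Sil} for bounded drifts applies to any locally Lipschitz flux.

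For nonlinear diffusion, Cifani and Jakobsen \cite{CJ} proved that the Cauchy problem is well posed in the class of entropy solutions, extending work of Alibaud \cite{Ali}. Optimal continuous dependence estimates followed in \cite{ACJ}. Pointwise regularity has been developed in the absence of convection, starting with Athanasopoulos and Caffarelli \cite{AC} and de Pablo, Quir\'os and Rodr\'iguez \cite{PQR}. For $f\equiv0$ and power nonlinearities, Kim, Lee and Prasad \cite{KLP} proved local H\"older continuity with measurable kernels, and Li \cite{Li} obtained a modulus of continuity when the tail is only integrable in time.

These results leave open whether the critical H\"older theory survives when convection competes with a degenerate diffusion. We know of no earlier H\"older estimate or counterexample in that setting. To our knowledge, Theorem~\ref{thmA} is also new for linear diffusion.

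\subsection{Strategy of the proofs}

Convection and diffusion in \eqref{maineq} have the same order, so neither becomes small under rescaling. Their ratio depends on the range of the solution and may blow up as the oscillation decreases. The proofs rest on four points.

\begin{enumerate}[(i)]
\item The Kru\v{z}kov inequalities contain a nonnegative term that couples $\{u>k\}$ with $\{u<k\}$. It is the $L^1$ counterpart of the ``good term'' in the energy estimates of \cite{CCV,Coz}, which drives the nonlinear parabolic theory in \cite{APT,Liao1}. We use one half of it in place of a Sobolev inequality. This is why no derivative of $\varphi$ is needed.
\item The other half pays for lowering the truncation level in time, according to an ordinary differential equation. Silvestre \cite{Sil} uses such an equation to build a barrier, and time-dependent levels absorb tails in \cite{KW,Liao2,Li}. Together with cut-off functions on Kru\v{z}kov's cones \cite{Kru}, this reduces the oscillation by an amount \emph{linear} in the available time. Linearity is what gives the sharp exponent $1/\kappa$.
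\item The oscillation is measured in $u$, while the tail is kept in the variable $\varphi(u)$ on which the nonlocal operator acts. Mixed estimates of this kind were used for nonlocal Trudinger equations by Adimurthi \cite{Adi}. As in \cite{CV}, we change the moving frame at each scale.
\item For a travelling wave of speed $\sigma$, the function $f(u)-\sigma u+i\varphi(u)$ is the boundary value of a holomorphic function. Conformal maps therefore produce exact solutions, and a length--area estimate of the type introduced by Ahlfors \cite{Ahl} shows that large P\'eclet numbers give exponentially thin layers. Theorem~\ref{thmD} exploits the same structure by testing with the conjugate Poisson kernel.
\end{enumerate}

\subsection{Notation}

\begin{enumerate}[label=(\textbf{N\arabic*})]
\item The \emph{data} are $n,N,\beta,P$. The letters $c$ and $C$ denote positive constants that may change from line to line.
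\item The intervals $I,J$ are compact and have positive length. The ball $B_r\subset\RR^n$ is centred at the origin. The oscillation of a vector valued function is the diameter of its range.
\item We always write $v:=\varphi(u)$.
\item The kernel of $(-\Delta)^{1/2}$ is $K(z)=c_n|z|^{-n-1}$. We split $-(-\Delta)^{1/2}=\cL_r+\cL^r$, where
\[
\cL_r\zeta(x):=\mathrm{P.V.}\int_{|z|<r}(\zeta(x+z)-\zeta(x))K(z)\,dz,\qquad
\cL^r\zeta(x):=\int_{|z|>r}(\zeta(x+z)-\zeta(x))K(z)\,dz.
\]
\end{enumerate}

\subsection{Definitions}

We use the local form of the definition in \cite{CJ}.

\begin{definition}\label{defsol}
Let $\cO\subset\RR^n\times(T_1,T_2)$ be open. A measurable function $u:\RR^n\times(T_1,T_2)\to I$ is an \emph{entropy solution in $\cO$ with values in $I$} if, for all $k\in\RR$, $r>0$ and $0\le\zeta\in C_c^\infty(\cO)$,
\begin{equation}\label{entropy}
\iint|u-k|\,\partial_t\zeta+\sgn(u-k)(f(u)-f(k))\cdot\nabla\zeta+|v-\varphi(k)|\,\cL_r\zeta+\sgn(u-k)\,\zeta\,\cL^rv\ dx\,dt\geq0 .
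\end{equation}
\end{definition}

Taking $k$ on either side of $I$ shows that $u$ solves \eqref{maineq} in the sense of distributions. The definition is invariant under translations and under the dilations $(x,t)\mapsto(\lambda x,\lambda t)$. The function $u(x+\sigma t,t)$ is an entropy solution for the flux $f(s)-\sigma s$. The function $-u$ is an entropy solution for the pair $-f(-s)$, $-\varphi(-s)$. These changes preserve \eqref{doubling}, \eqref{growth} and the P\'eclet numbers.

\subsection{Auxiliary results}

The first lemma follows by comparing $A$ with a ball of the same measure centred at $x$; see \cite[Lemma 6.1]{DPV}.

\begin{lemma}\label{rearr}
If $A\subset\RR^n$ and $0<|A|<\infty$, then $\int_{\RR^n\setminus A}K(x-y)\,dy\geq c(n)|A|^{-1/n}$ for all $x\in\RR^n$.
\end{lemma}

The second is \cite[Chapter I, Lemma 4.1]{DiB}.

\begin{lemma}\label{geom}
Let $Y_j\geq0$ satisfy $Y_{j+1}\le Cb^jY_j^{1+\gamma}$ with $C,b>1$ and $\gamma>0$. If $Y_0\le C^{-1/\gamma}b^{-1/\gamma^2}$, then $Y_j\to0$.
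\end{lemma}

The following result of \cite{CJ} (see also \cite[Section 2]{ACJ}) is needed only for Theorem~\ref{thmD}.

\begin{theorem}\label{wellposed}
Let $f$ and $\varphi$ be locally Lipschitz, with $\varphi$ nondecreasing, and let $u_o\in L^1\cap L^\infty(\RR^n)$. There is a unique bounded entropy solution $u\in C([0,\infty);L^1(\RR^n))$ of \eqref{maineq} in $\RR^n\times(0,\infty)$ with $u(\cdot,0)=u_o$. It satisfies $\|u(\cdot,t)\|_{L^p}\le\|u_o\|_{L^p}$ for $p=1$ and $p=\infty$.
\end{theorem}

\section{Preliminary estimates}

We first extract the good term from \eqref{entropy} and allow the level to depend on time.

\begin{proposition}\label{energy}
Let $u$ be an entropy solution in $\cO$ and let $k=k(t)$ be Lipschitz. Put
\[
\chi:=\one_{\{u>k\}},\quad W:=(u-k)_+,\quad V:=(v-\varphi(k))_+,\quad
\cD(x,t):=\int_{\RR^n}\big(\varphi(k(t))-v(y,t)\big)_+K(x-y)\,dy.
\]
Let $r>0$, and let $\zeta\geq0$ be the product of a function in $C_c^\infty(\cO)$ and a Lipschitz function of $t$. Then
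\begin{multline}\label{energyineq}
\iint\chi\zeta\,(\cD+k')\,dx\,dt\le\iint\Big[W\partial_t\zeta+\chi(f(u)-f(k))\cdot\nabla\zeta+V\cL_r\zeta\Big]dx\,dt\\
+\iint\chi\zeta\int_{|x-y|>r}V(y,t)K(x-y)\,dy\,dx\,dt .
\end{multline}
\end{proposition}

\begin{proof}
By mollification in time, \eqref{entropy} holds for these test functions.

\begin{description}
\item[Step 1: Constant levels.] Take half the sum of \eqref{entropy} and the weak formulation, at the level $k+\epsilon$, and let $\epsilon\downarrow0$. For every $\rho>0$ we get
\begin{equation}\label{semi}
\iint W\partial_t\zeta+\chi(f(u)-f(k))\cdot\nabla\zeta+V\cL_\rho\zeta+\chi\zeta\,\cL^\rho v\ dx\,dt\geq0 .
\end{equation}
At each fixed time,
\[
\chi(x)(v(y)-v(x))=\chi(x)(V(y)-V(x))-\chi(x)(\varphi(k)-v(y))_+ .
\]
Let $\rho<r$. We bound the first term on the right by $V(y)-V(x)$ when $\rho<|x-y|<r$, and by $\chi(x)V(y)$ when $|x-y|>r$. Since $K$ is even,
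\[
\int\zeta(x)\int_{\rho<|x-y|<r}(V(y)-V(x))K(x-y)\,dy\,dx=\int V(\cL_r-\cL_\rho)\zeta\,dx .
\]
Thus \eqref{semi} gives \eqref{energyineq} with the integral defining $\cD$ restricted to $|x-y|>\rho$. Monotone convergence as $\rho\downarrow0$ removes the restriction.

\item[Step 2: Moving levels.] Let $\vartheta_\epsilon\in C_c^\infty(0,\epsilon)$ be nonnegative with integral one. Apply Step 1 at the constant level $\lambda$ with the test function $\zeta(x,t)\vartheta_\epsilon(\lambda-k(t))$, and integrate in $\lambda$. Differentiating $\vartheta_\epsilon$ in time contributes
\[
-k'\zeta\int(u-\lambda)_+\vartheta_\epsilon'(\lambda-k)\,d\lambda=-k'\zeta\int\one_{\{u>\lambda\}}\vartheta_\epsilon(\lambda-k)\,d\lambda
\]
to the integrand on the right. Now let $\epsilon\downarrow0$, noting that $\one_{\{u>\lambda\}}\to\chi$ as $\lambda\downarrow k(t)$. Fatou's lemma handles the term with $\cD$, and dominated convergence handles the others.\qedhere
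\end{description}
\end{proof}

\section{A De Giorgi lemma with moving levels}

The next lemma shows that a solution stays close to, or below, any level whose speed of descent is paid for by the good term. It requires no lower bound on the strength of the diffusion near that level.

\begin{lemma}\label{degiorgi}
Let $u$ be an entropy solution in $B_1\times(-\tau,0)$ with $u\le\mu$ a.e.\ in this cylinder. Let $J=[\mu-H,\mu]\subset\cI$, and assume that
\begin{equation}\label{fluxJ}
|f(s)-f(s')|\le\frac{|s-s'|}{8\tau}+2P\Phi(J)\qquad\text{for }s,s'\in J.
\end{equation}
Let $\ell:[-\tau,0]\to[\mu-H,\infty)$ be Lipschitz with $\ell(-\tau)=\mu$. Suppose that for a.e.\ $t$ and all $x\in B_{1/2}$,
\begin{equation}\label{levelODE}
-\ell'(t)+\int_{\RR^n\setminus B_1}(v(y,t)-\varphi(\mu))_+K(x-y)\,dy\le\frac12\int_{B_1}(\varphi(\mu-H)-v(y,t))_+K(x-y)\,dy .
\end{equation}
For every $\eta\in(0,1)$ there is $\nu>0$, depending only on the data and $\eta$, such that if $\tau\Phi(J)\le\nu H$, then
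\[
u\le\ell(t)+\eta H\qquad\text{a.e.\ in }B_{1/8}\times(-\tau,0).
\]
\end{lemma}

\begin{proof}
Constants in this proof depend on the data and $\eta$.

\begin{description}
\item[Step 1: Levels and cones.] For $j=0,1,\dots$ define
\[
k_j(t):=\ell(t)+\eta H(1-2^{-j}),\quad \tilde k_j:=\frac{k_j+k_{j+1}}2,\quad
R_j(t):=\frac18+2^{-j-2}+\frac{|t|}{8\tau},\quad r_j:=2^{-j-4}.
\]
Then $R_j\le\frac12$ and $R_j-R_{j+1}=2r_j$. Let
\[
A_j(t):=\{x\in B_{R_j(t)}:u(x,t)>k_j(t)\},\qquad a_j(t):=|A_j(t)|.
\]
Choose $\zeta(x,t)=\psi\big(|x|-\frac{|t|}{8\tau}\big)$ with $\psi$ smooth and nonincreasing, so that $\zeta=1$ on $B_{R_{j+1}(t)}$, $\zeta=0$ outside $B_{R_{j+1}(t)+r_j}$, $|\nabla\zeta|\le C2^j$ and $|D^2_x\zeta|\le C4^j$. Then
\begin{equation}\label{cutoff}
\partial_t\zeta=-\frac{|\nabla\zeta|}{8\tau},\qquad|\cL_{r_j}\zeta|\le C2^j\one_{B_{R_j(t)}}.
\end{equation}

\item[Step 2: The integrands.] We will apply Proposition~\ref{energy} with $k=\tilde k_j$ and $r=r_j$. At times when $\tilde k_j(t)\geq\mu$, all the integrands vanish and $a_{j+1}(t)=0$. This is the case for all $t$ near $-\tau$. At the other times, $k_j(t)$ and $\tilde k_j(t)$ lie in $J$, and we argue as follows.

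By \eqref{fluxJ} and \eqref{cutoff}, and because $V\le\Phi(J)$ in $B_1$,
\[
W\partial_t\zeta+\chi(f(u)-f(\tilde k_j))\cdot\nabla\zeta+V\cL_{r_j}\zeta\le C2^j\Phi(J)\one_{A_j(t)} .
\]
On all of $\RR^n$ we have $V\le\Phi(J)+(v-\varphi(\mu))_+$, and the last term vanishes in $B_1$. Also, the right side of \eqref{levelODE} is at most $\frac12\cD$. Hence, for $x$ in the support of $\zeta(\cdot,t)$,
\[
\int_{|x-y|>r_j}V(y,t)K(x-y)\,dy\le C2^j\Phi(J)+\tfrac12\cD(x,t)+\ell'(t).
\]
Note that $\tilde k_j'=\ell'$. We multiply $\zeta$ by Lipschitz approximations of $\one_{(-\tau,t_1)}$ and obtain from \eqref{energyineq}, for a.e.\ $t_1\in(-\tau,0)$,
\begin{equation}\label{dg1}
\int W\zeta(x,t_1)\,dx+\frac12\int_{-\tau}^{t_1}\!\!\int\chi\zeta\,\cD\,dx\,dt\le C2^j\Phi(J)\int_{-\tau}^0a_j\,dt .
\end{equation}

\item[Step 3: The gain from the good term.] Let $\tilde k_j(t)<\mu$ and $a_j(t)>0$. By \eqref{doubling}, the number $\Delta:=\varphi(\tilde k_j(t))-\varphi(k_j(t))$ satisfies $c2^{-j/\beta}\Phi(J)\le\Delta\le\Phi(J)$. If $x$ is in the support of $\zeta(\cdot,t)$, then $x+B_{r_j}\subset B_{R_j(t)}$. Lemma~\ref{rearr} gives
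\[
\cD(x,t)\geq\Delta\int_{(x+B_{r_j})\setminus A_j(t)}K(x-y)\,dy\geq c2^{-j/\beta}\Phi(J)\,a_j(t)^{-1/n}-C2^j\Phi(J).
\]
Furthermore $\one_{A_{j+1}(t)}\le\chi\zeta\le\one_{A_j(t)}$, and $W\geq\eta H2^{-j-2}$ on $A_{j+1}(t)$. So \eqref{dg1} implies
\begin{equation}\label{dg2}
2^{-j}H\esssup_{-\tau<t<0}a_{j+1}+2^{-j/\beta}\Phi(J)\int_{-\tau}^0\frac{a_{j+1}}{a_j^{1/n}}\,dt\le C2^j\Phi(J)\int_{-\tau}^0a_j\,dt,
\end{equation}
where the quotient is read as zero when $a_j=0$.

\item[Step 4: Iteration.] Put $S_j:=\esssup_ta_j$ and $y_j:=\frac{\Phi(J)}H\int_{-\tau}^0a_j\,dt$. The two terms on the left of \eqref{dg2} give
\[
S_{j+1}\le C4^jy_j,\qquad y_{j+1}\le C2^{(1+1/\beta)j}S_j^{1/n}y_j .
\]
Since $y_{j+1}\le y_j$, it follows that $y_{j+2}\le Cb^jy_j^{1+1/n}$ with $b=b(n,\beta)$. Moreover $y_0\le|B_1|\nu$. For small $\nu$, Lemma~\ref{geom} applied to $Y_j=y_{2j}$ shows that $y_{2j}\to0$, which is the assertion.\qedhere
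\end{description}
\end{proof}

\section{Reduction of oscillation}

\subsection{The geometry and the constants}

We first fix four constants that depend only on $n$:
\[
c_o:=\min\{1,2^{-n-4}c_n|B_1|\},\quad C_o:=2^{n+1}c_n\int_{|y|>1}|y|^{-n-\frac12}dy,\quad
\ve:=\min\Big\{1,\frac{c_o}{8C_o}\Big\},\quad\eta:=\frac{c_o}{16}.
\]
Let $\nu$ be given by Lemma~\ref{degiorgi} for this $\eta$. Choose $\delta_o\in(0,\frac12]$, depending only on the data, so that
\begin{equation}\label{deltao}
N\delta_o^\beta\le\min\{\ve/4,\nu\}.
\end{equation}

\begin{definition}\label{admissible}
Let $I\subset\cI$ and $0<H\le\delta_o|I|$. The pair $(I,H)$ is \emph{admissible} if, for every interval $J\subset I$ with $|J|\geq H$ and all $s,s'\in J$,
\begin{equation}\label{adm}
|\sigma_J-\sigma_I|\le\frac{\Phi(I)}{16H},\qquad
|f(s)-f(s')-\sigma_J(s-s')|\le\frac{\Phi(I)}{16H}|s-s'|+2P\Phi(J).
\end{equation}
\end{definition}

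The next definition records the local bound and the tail bound together.

\begin{definition}\label{confined}
We say that $u$ is \emph{confined to $I$ at scale $(r,\tau)$} if it is an entropy solution in $\{|x-\sigma_It|<r,\ -\tau<t<0\}$ and, for a.e.\ $(y,t)\in\RR^n\times(-\tau,0)$,
\[
\dist\big(v(\sigma_It+y,t),\varphi(I)\big)\le\ve\,\Phi(I)\Big(\frac{|y|}r\Big)^{1/2}\one_{\{|y|\geq r\}} .
\]
\end{definition}

\subsection{One step of the reduction}

\begin{proposition}\label{reduction}
Let $(I,H)$ be admissible, and let $u$ be confined to $I$ at scale $(r,\tau)$, where $\tau=Hr/\Phi(I)$. Then there is an interval $I'\subset I$ with
\[
|I'|=|I|-\eta H,\qquad\Phi(I')\geq\tfrac34\Phi(I),
\]
such that $u$ is confined to $I'$ at scale $(r/16,\tau/2)$.
\end{proposition}

\begin{proof}
After a dilation and a change of frame we have $r=1$ and $\sigma_I=0$, so that $\tau\Phi(I)=H$. Write $I=[\mu^-,\mu^+]$.

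\begin{description}
\item[Step 1: The alternative.] Let
\[
Z(t):=\frac1{|B_1|}\big|\{y\in B_1:v(y,t)\le\varphi(\mu^+)-\tfrac12\Phi(I)\}\big| .
\]
Replacing $u$ by $-u$ if necessary, we may assume that
\begin{equation}\label{alt}
\int_{-\tau}^{-\tau/2}Z(t)\,dt\geq\frac\tau4 .
\end{equation}
Let $J:=[\mu^+-H,\mu^+]$. From \eqref{doubling} and \eqref{deltao} we get
\begin{equation}\label{smallJ}
\Phi(J)\le\tfrac\ve4\Phi(I),\qquad\tau\Phi(J)\le\nu H.
\end{equation}
The two inequalities in \eqref{adm} together give \eqref{fluxJ}.

\item[Step 2: The moving level.] For $x\in B_{1/2}$, by \eqref{smallJ} and the choice of $c_o$,
\[
\frac12\int_{B_1}(\varphi(\mu^+-H)-v(y,t))_+K(x-y)\,dy\geq c_o\Phi(I)Z(t).
\]
On the other hand, the confinement of $u$ gives
\[
\int_{\RR^n\setminus B_1}(v(y,t)-\varphi(\mu^+))_+K(x-y)\,dy\le C_o\ve\Phi(I)\le\tfrac18c_o\Phi(I).
\]
Therefore \eqref{levelODE} holds, with $\mu=\mu^+$, for
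\[
\ell(t):=\mu^+-c_o\Phi(I)\int_{-\tau}^t\big(Z(t')-\tfrac18\big)\,dt' .
\]
We have $\ell\geq\mu^+-H$ on $[-\tau,0]$. By \eqref{alt}, we also have $\ell\le\mu^+-\frac18c_oH=\mu^+-2\eta H$ on $[-\tau/2,0]$. Lemma~\ref{degiorgi} now shows that
\begin{equation}\label{newI}
u\in I':=[\mu^-,\mu^+-\eta H]\qquad\text{a.e.\ in }B_{1/8}\times(-\tau/2,0).
\end{equation}
By \eqref{smallJ}, $\Phi(I)-\Phi(I')\le\frac\ve4\Phi(I)$. In particular $\Phi(I')\geq\frac34\Phi(I)$.

\item[Step 3: The new frame and the new tail.] Since $|I'|\geq H$, \eqref{adm} gives $|\sigma_{I'}t|\le\frac1{32}$ for $-\tau/2<t<0$. If $|y|<\frac1{16}$, then $\sigma_{I'}t+y\in B_{1/8}$ and \eqref{newI} applies. If $|y|\geq\frac1{16}$, then $|\sigma_{I'}t+y|\le\frac32|y|$, and so
\begin{align*}
\dist\big(v(\sigma_{I'}t+y,t),\varphi(I')\big)&\le\tfrac\ve4\Phi(I)+\ve\Phi(I)\big(\tfrac32|y|\big)^{1/2}\\
&\le\Big(\tfrac14+\sqrt{\tfrac3{32}}\Big)\ve\Phi(I)(16|y|)^{1/2}\le\ve\Phi(I')(16|y|)^{1/2}.
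\end{align*}
This is the required confinement.\qedhere
\end{description}
\end{proof}

\section{H\"older and logarithmic regularity}\label{sec:iteration}

In this section we prove Theorem~\ref{thmB} and the implication (i)$\Rightarrow$(ii) of Theorem~\ref{thmA} together. For Theorem~\ref{thmA}, set $\kappa:=0$ and let $I_0$ be the interval that contains the values of $u$. For Theorem~\ref{thmB}, set $I_0:=\cI$. For $I\subset I_0$ define
\[
H(I):=\delta|I|\Big(\frac{|I|}{|I_0|}\Big)^\kappa .
\]

\subsection{Admissibility}

\begin{lemma}\label{lem:adm}
There is $\delta\in(0,\delta_o]$, depending only on the data, such that $(I,H(I))$ is admissible for every interval $I\subset I_0$.
\end{lemma}

\begin{proof}
Write $H=H(I)$, and let $J\subset I$ with $|J|\geq H$.
\begin{description}
\item[Case $\kappa=0$.] For $s,s'\in J$ we have $|f(s)-f(s')-\sigma_J(s-s')|\le2E(J)\le2P\Phi(J)$, which gives the second inequality in \eqref{adm}. For the first, choose intervals $I=J_0\supset J_1\supset\dots\supset J_l=J$ with $|J_i|=2^{-i}|I|$ for $i<l$ and $|J_l|\geq\frac12|J_{l-1}|$. Then $2^{l-1}\le1/\delta$. Comparing $f$ with its chord over $J_i$ at the two endpoints of $J_{i+1}$, we find
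\[
|\sigma_{J_{i+1}}-\sigma_{J_i}|\le\frac{2E(J_i)}{|J_{i+1}|}\le4P\frac{\Phi(J_i)}{|J_i|}\le4PN2^{i(1-\beta)}\frac{\Phi(I)}{|I|}.
\]
Summing over $i<l$ gives $|\sigma_J-\sigma_I|\le C\delta^{\beta-1}\Phi(I)/|I|=C\delta^\beta\Phi(I)/H$. It suffices to take $C\delta^\beta\le\frac1{16}$.

\item[Case $\kappa>0$.] Any two difference quotients of $f$ over subintervals of $I$ are averages of $f'$, so they differ by at most $\essosc_If'$. By \eqref{growth}, this is at most $P\delta\Phi(I)/H$. Both inequalities in \eqref{adm} follow if $P\delta\le\frac1{16}$.\qedhere
\end{description}
\end{proof}

\subsection{Iteration of Proposition~\ref{reduction}}

We may take $z_o=(0,0)$.

\begin{description}
\item[Step 1: Nested intervals.] Let $r_j:=16^{-j}R$. We construct intervals $I_0\supset I_1\supset\cdots$ such that $u$ is confined to $I_j$ at scale $(r_j,\tau_j)$, where $\tau_j:=H(I_j)r_j/\Phi(I_j)$. For $j=0$ this holds because $u$ takes values in $I_0$ and $\tau_0\le R|I_0|/\Phi(I_0)$. Given $I_j$, let $I_{j+1}$ be the interval provided by Proposition~\ref{reduction}. Since $\tau_{j+1}\le\frac1{16}\cdot\frac43\tau_j\le\frac12\tau_j$, the induction continues.

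\item[Step 2: Their lengths.] The numbers $\omega_j:=|I_j|/|I_0|$ satisfy $\omega_{j+1}=\omega_j(1-\eta\delta\omega_j^\kappa)$. In particular $\omega_j\geq2^{-j}$. When $\kappa>0$, the inequality $(1-x)^{-\kappa}\geq1+\kappa x$ gives $\omega_{j+1}^{-\kappa}\geq\omega_j^{-\kappa}+\kappa\eta\delta$. Hence
\begin{equation}\label{omegaj}
\omega_j=(1-\eta\delta)^j\quad\text{if }\kappa=0,\qquad\omega_j\le(1+\kappa\eta\delta j)^{-1/\kappa}\quad\text{if }\kappa>0.
\end{equation}

\item[Step 3: Return to the original cylinders.] Let $D:=\Phi(I_0)/|I_0|$. From $\omega_i\geq2^{-i}$ and \eqref{adm},
\[
\tau_j\geq\delta\,2^{-(5+\kappa)j}\frac RD,\qquad
|\sigma_{I_j}-\sigma_{I_0}|\le\sum_{i<j}\frac{\Phi(I_i)}{16H(I_i)}\le\frac{D}{16\delta}2^{(1+\kappa)j}.
\]
Let $\varrho\le\varrho_j:=\frac\delta22^{-(5+\kappa)j}R$. Then each $(x,t)\in Q_\varrho^{I_0}(z_o)$ satisfies $-\tau_j<t<0$ and $|x-\sigma_{I_j}t|\le\frac12r_j+\frac1{32}r_j<r_j$. Consequently
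\[
\essosc_{Q^{I_0}_\varrho(z_o)}u\le\omega_j|I_0| .
\]
For $\varrho\le\varrho_0$, take the largest $j$ with $\varrho\le\varrho_j$ and use \eqref{omegaj}. This gives (ii) when $\kappa=0$ and \eqref{logmod} when $\kappa>0$. For $\varrho>\varrho_0$, both estimates hold after enlarging $C$.

\item[Step 4: The continuous representative.] Let $u$ be an entropy solution in $\cO$ with values in $\cI$. Each small space-time ball of radius $d$ is contained in a cylinder $Q^{\cI}_{Cd}(z_o)$ whose vertex is within distance $Cd$ of the ball, where $C$ depends on $|\sigma_\cI|$ and $\Phi(\cI)/|\cI|$. So the estimates control the essential oscillation of $u$ on all small balls, locally uniformly in $\cO$. It follows that $u$ has a continuous representative with the corresponding modulus.\qed
\end{description}

\section{Necessity of the P\'eclet condition}

\subsection{Travelling waves from conformal maps}

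\begin{proposition}\label{waves}
Let $I=[a,b]\subset\cI$, let $|e|=1$, and suppose that
\[
g(s):=e\cdot\big(f(s)-f(a)-\sigma_I(s-a)\big)
\]
is negative on $(a,b)$. Let $J\subset I$ be an interval on which $g\le-h<0$. Then there is a continuous function $U:\RR\to I$ with the following properties.
\begin{enumerate}[(a)]
\item $u(x,t):=U(e\cdot(x-\sigma_It))$ is an entropy solution in the slab $\{|e\cdot(x-\sigma_It)|<1\}$.
\item $J\subset U([-\varrho,\varrho])$ for $\varrho=2\exp(-c_*h/\Phi(I))$, where $c_*>0$ is an absolute constant.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\HH$ be the upper half-plane and $\Lambda:=(-d^2/dx^2)^{1/2}$.

\begin{description}
\item[Step 1: Construction.] The set
\[
\Omega:=\{\xi+i\varphi(s):a<s<b,\ g(s)<\xi<0\}\subset\mathbb C
\]
is a bounded Jordan domain. Its boundary consists of the arc $\Gamma:=\{g(s)+i\varphi(s):s\in I\}$ and a segment of the imaginary axis. Fix $s_*\in J$. By the theorems of Riemann and Carath\'eodory, there is a conformal map $\Psi=w+iv:\HH\to\Omega$ that extends to a homeomorphism $\overline\HH\cup\{\infty\}\to\overline\Omega$ with
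\[
\Psi([-1,1])=\Gamma,\qquad\Psi(0)=g(s_*)+i\varphi(s_*).
\]
Define $U:=\varphi^{-1}(v)$ on $\RR$. Then $U$ is continuous, and it maps $[-1,1]$ monotonically and bijectively onto $I$. We have $w=g(U)$ on $[-1,1]$ and $w=0$ on the rest of $\RR$.

The bounded harmonic function $v$ is the Poisson extension of its boundary values. So the Cauchy--Riemann equation $\partial_xw=\partial_yv$ yields
\begin{equation}\label{CR}
w'+\Lambda v=0\qquad\text{in the sense of distributions on }\RR .
\end{equation}
Moreover $\int_\HH|\nabla v|^2=|\Omega|<\infty$. Hence $\cE(v,v)<\infty$, where
\[
\cE(v,\psi):=\frac1{2\pi}\iint_{\RR^2}\frac{(v(x)-v(y))(\psi(x)-\psi(y))}{|x-y|^2}\,dx\,dy .
\]

\item[Step 2: An entropy identity.] By \eqref{CR}, $\cE(v,\psi)=\int w\,d\psi$ for $\psi\in C_c^\infty(-1,1)$. By mollification, this extends to every $\psi\in C_c(-1,1)$ of bounded variation with $\cE(\psi,\psi)<\infty$.

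Fix $k\in\RR$, $\epsilon>0$ and $0\le\zeta\in C_c^\infty(-1,1)$. Let $G(\lambda):=\tanh((\lambda-\varphi(k))/\epsilon)$, and let $\widehat G$ be its primitive vanishing at $\varphi(k)$. Since $v$ is monotone on $[-1,1]$, we may take $\psi=G(v)\zeta$. The product rule and the monotone substitution $s=U(x)$ in the Stieltjes integral give
\begin{equation}\label{identity}
\cE(v,G(v)\zeta)=\int q_\epsilon(U)\,\zeta'\,dx,
\end{equation}
where
\begin{align*}
q_\epsilon(s)&:=G(\varphi(s))g(s)-\int_k^sg\,d(G\circ\varphi)\\
&\phantom{:}=G(\varphi(s))(g(s)-g(k))-\int_k^s(g-g(k))\,d(G\circ\varphi).
\end{align*}
As $\epsilon\downarrow0$, the measure $d(G\circ\varphi)$ concentrates at $k$. So $q_\epsilon(s)\to\sgn(s-k)(g(s)-g(k))$ boundedly on $I$.

\item[Step 3: Proof of (a).] After a change of frame and a rotation, $\sigma_I=0$ and $e=e_1$. Since $u$ depends only on $x_1$, we may integrate the test function in \eqref{entropy} over $x_2,\dots,x_n$ and $t$. The operators $\cL_r$ and $\cL^r$ then become one-dimensional operators $L_1$ and $L_2$. Their kernels $K_1$ and $K_2$ are even and nonnegative, $K_2$ is integrable, and $K_1(z)+K_2(z)=1/(\pi z^2)$. We must show that
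\begin{equation}\label{entropy1d}
\int\sgn(U-k)(g(U)-g(k))\zeta'+|v-\varphi(k)|L_1\zeta+\sgn(U-k)\,\zeta L_2v\ dx\geq0
\end{equation}
for $\zeta$ as in Step 2. By symmetry and dominated convergence,
\[
-\cE(v,G(v)\zeta)=\lim_{\rho\downarrow0}\int G(v)\zeta\int_{|z|>\rho}(v(x+z)-v(x))(K_1+K_2)(z)\,dz\,dx .
\]
In the part with $K_1$ we use the convexity inequality $G(\lambda)(\lambda'-\lambda)\le\widehat G(\lambda')-\widehat G(\lambda)$, and we move the operator onto $\zeta$. With \eqref{identity}, this gives
\[
\int q_\epsilon(U)\zeta'+\widehat G(v)L_1\zeta+G(v)\,\zeta L_2v\ dx\geq0 .
\]
Letting $\epsilon\downarrow0$ proves \eqref{entropy1d}.

\item[Step 4: Proof of (b).] Let $\psi:=\min\{-w/h,1\}$ on $\overline\HH$. By conformal invariance of the Dirichlet integral,
\[
\int_\HH|\nabla\psi|^2=\frac{|\Omega\cap\{\operatorname{Re}>-h\}|}{h^2}\le\frac{\Phi(I)}h .
\]
Let $x_*\in(-1,1)\setminus\{0\}$ satisfy $U(x_*)\in J$, and let $X$ be the interval between $0$ and $x_*$. By monotonicity $U(X)\subset J$. Thus $\psi=1$ on $X$, while $\psi=0$ on $\RR\setminus(-1,1)$. The function $\gamma:=|x_*|^{-1}\one_X-\one_{(1,2)}$ has mean zero, and its Fourier transform satisfies $|\hat\gamma(\xi)|\le C\min\{|\xi|,1,|x_*\xi|^{-1}\}$. Plancherel's theorem, the Cauchy--Schwarz inequality and the trace inequality give
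\[
1=\Big(\int_\RR\psi\gamma\,dx\Big)^2\le C\int_\RR|\xi||\hat\psi|^2d\xi\int_\RR\frac{|\hat\gamma|^2}{|\xi|}\,d\xi\le C\,\frac{\Phi(I)}h\log\frac2{|x_*|}.
\]
Hence $|x_*|\le2\exp(-c_*h/\Phi(I))$. Since $J\subset U((-1,1))$, (b) follows.\qedhere
\end{description}
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thmA}}

We proved (i)$\Rightarrow$(ii) in Section~\ref{sec:iteration}, and (ii)$\Rightarrow$(iii) is immediate. Assume (iii), and define $\lambda>0$ by $2e^{-c_*\lambda}=\theta$.

Let $I\subset\cI$ have $E(I)>0$. Choose a unit vector $e$ and $s_*\in I$ so that $g$, defined as in Proposition~\ref{waves}, satisfies $g(s_*)=-E(I)$. For $0\le h<E(I)$, let $I(h)$ be the closure of the component of $\{s\in I:g(s)<-h\}$ that contains $s_*$. At both endpoints of $I(h)$ we have $g=-h$. So the function that Proposition~\ref{waves} associates with $I(h)$ and $e$ is $g+h$, and it is negative in the interior of $I(h)$.

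Put $h_0:=0$, and put $h_{i+1}:=h_i+\lambda\Phi(I(h_i))$ as long as $h_i<E(I)$. Suppose that $h_{i+1}<E(I)$. Apply Proposition~\ref{waves} to $I(h_i)$, with $J=I(h_{i+1})$ and $h=\lambda\Phi(I(h_i))$. It gives an entropy solution in $Q_1^{I(h_i)}(0,0)$ with values in $I(h_i)$, whose oscillation on $Q_\theta^{I(h_i)}(0,0)$ is at least $|I(h_{i+1})|$. By (iii),
\[
|I(h_{i+1})|\le\tfrac12|I(h_i)| .
\]
If the sequence $h_i$ is infinite, its limit is $E(I)$, since otherwise all the $I(h_i)$ would contain a fixed neighbourhood of $s_*$. If it is finite, its last term is at least $E(I)$. In both cases, \eqref{doubling} gives
\[
E(I)\le\lambda\sum_i\Phi(I(h_i))\le\frac{\lambda N}{1-2^{-\beta}}\,\Phi(I),
\]
which is (i).\qed

\subsection{Proof of Corollary~\ref{corC}}

\begin{description}
\item[Step 1: The estimates in case (a).] Let $M_I:=\max_{s\in I}|s|\geq|I|/2$. With constants depending on $m$ and $q$,
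\begin{equation}\label{powers}
cM_I^{m-1}|I|\le\Phi(I)\le CM_I^{m-1}|I|,\qquad\osc_If'\le CM_I^{q-1}.
\end{equation}
For $J\subset I$ we have $M_J\le M_I\le M_J+|I|\le3M_J|I|/|J|$, and \eqref{doubling} follows. Moreover
\[
E(I)\le|I|\osc_If'\le CM_I^{q-m}\Phi(I).
\]
If $m\le q$, this is (i) of Theorem~\ref{thmA}. If $m>q$, it gives \eqref{growth} with $\kappa=m-q$.

\item[Step 2: The estimates in case (b).] On $\cI$, the derivative $\varphi'$ is comparable to $\prod_i|s-s_i|^{m_i-1}$, the absolute value of a polynomial. This implies \eqref{doubling}. For intervals in a small neighbourhood of $s_i$, \eqref{powers} holds with the exponents $m_i,q_i$ and with $M_I:=\max_I|s-s_i|$. (If $q_i=\infty$, then $f'$ is constant.) For all other intervals, $\Phi(I)\geq c|I|$. We conclude as in Step 1.

\item[Step 3: Optimality.] Let $\kappa>0$. In case (a) put $s_o:=0$. In case (b) let $s_o$ be a zero $s_i$ with $m_i-q_i=\kappa$, and write $m=m_i$, $q=q_i$. Replacing $u$ by $-u$ if necessary, we may assume that $s_o$ is not the right endpoint of $\cI$. There is a unit vector $e$ such that, for small $d>0$,
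\[
e\cdot f''(s_o+d)\geq cd^{\,q-2},\qquad\Phi([s_o,s_o+d])\le Cd^{\,m}.
\]
On $I=[s_o,s_o+d]$, the function $g$ is strictly convex and vanishes at the endpoints. On the middle half $J$ of $I$ we have $g''\geq cd^{\,q-2}$, and therefore $g\le-cd^{\,q}$ on $J$. Proposition~\ref{waves} provides a solution with
\[
\osc_{B_\varrho}u(\cdot,0)\geq d/2\qquad\text{whenever }\varrho\geq2\exp(-c\,d^{-\kappa}).
\]
Given a small $\varrho$, choose $d$ so that equality holds in the last condition. The velocities $\sigma_I$ are bounded, so all the slabs contain one fixed neighbourhood of the origin.\qed
\end{description}

\section{Loss of H\"older continuity from smooth data}

In this section we prove Theorem~\ref{thmD}. Put $\kappa:=m-q$. In Steps 1--4, constants depend only on $m$ and $q$.

Let $L\geq4$ be large and $a\in(0,1)$ small; they will be chosen in this order. Take an odd $u_o\in C_c^\infty(-L,L)$ with $-a\le u_o\le0$ on $(0,\infty)$ and $u_o=-a$ on $[1,L-1]$. Let $u$ be the solution from Theorem~\ref{wellposed}. Then
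\begin{equation}\label{bounds}
|u|\le a,\qquad\|u(\cdot,t)\|_{L^1}\le2aL .
\end{equation}
The function $-u(-x,t)$ is an entropy solution with the same datum, so $u$ is odd in $x$. By Corollary~\ref{corC}, $u$ is continuous for $t>0$. For $0\le t_1<t_2$, the weak formulation reads
\begin{equation}\label{weak}
\int(u(x,t_2)-u(x,t_1))\psi\,dx=\int_{t_1}^{t_2}\!\!\int|u|^q\psi'-\varphi(u)\Lambda\psi\ dx\,dt .
\end{equation}
By \eqref{bounds} and a cut-off argument, this holds for every smooth $\psi(x)$ with $\psi,\psi',\psi''$ bounded.

\begin{description}
\item[Step 1: The solution stays large at scale $L$.] Fix $0\le\psi_o\in C_c^\infty(\frac14,\frac34)$ with integral one, and take $\psi(x)=L^{-1}\psi_o(x/L)$ in \eqref{weak}. Since $\int u_o\psi\,dx=-a$ and $a^m\le a^q$,
\[
\int u(x,t)\psi\,dx\le-a+\frac{Cta^q}L\le-\frac a2\qquad\text{for }t\le T:=c_1La^{1-q},
\]
where $c_1\in(0,1)$ is a small constant. By Jensen's inequality,
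\begin{equation}\label{large}
\frac1L\int_0^L|u(x,t)|^q\,dx\geq ca^q\qquad\text{for }t\le T.
\end{equation}
Choose $T_o\in(0,T/2)$ so that $\|u(\cdot,T_o)-u_o\|_{L^1}\le a$.

\item[Step 2: A differential inequality across scales.] For $r>0$ let
\[
p_r(x):=\frac r{r^2+x^2},\qquad\tilde p_r(x):=\frac x{r^2+x^2}.
\]
Then $\partial_x\tilde p_r=-\partial_rp_r$ and $|\Lambda\tilde p_r|=|\partial_r\tilde p_r|\le p_r/r$. Define
\[
F(r):=\int_{T_o}^T\!\!\int|u|^qp_r\,dx\,dt,\qquad
\epsilon(r):=\frac1{F(r)}\int_{T_o}^T\!\!\int|u|^mp_r\,dx\,dt\le a^\kappa .
\]
By \eqref{bounds} and \eqref{large}, we have $0<F\le\pi La$ and $F(L)\geq c_2La$ for some $c_2>0$. Taking $\psi=\tilde p_r$ in \eqref{weak} gives
\begin{equation}\label{Fineq}
F'(r)\le\frac{\epsilon(r)}rF(r)+B(r),\qquad B(r):=\int(u(x,T_o)-u(x,T))\,\tilde p_r\,dx .
\end{equation}

\item[Step 3: From scale $L$ to scale $1$.] We have $\int_1^L\tilde p_r\,dr=\arctan(L/x)-\arctan(1/x)$. The function $|\arctan(L/x)|$ is bounded and decreases in $|x|$. So \eqref{bounds} and the choices of $u_o$ and $T_o$ give
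\[
-\int u(x,T)\arctan\frac Lx\,dx\le a\int_{-L}^L\Big|\arctan\frac Lx\Big|\,dx\le-\int u(x,T_o)\arctan\frac Lx\,dx+Ca .
\]
Also $\int|u(x,t)||\arctan(1/x)|\,dx\le Ca\log L$ for every $t$, by \eqref{bounds}. Hence $\int_1^LB(r)\,dr\le Ca\log L$, and \eqref{Fineq} yields
\begin{equation}\label{F1}
F(1)\geq c_2La-Ca\log L-\pi a^\kappa La\log L .
\end{equation}

\item[Step 4: Scales below $1$.] For $r\le1$, \eqref{bounds} gives $|B(r)|\le Ca\log(L/r)$. Assume $a^\kappa\le\frac12$, and set
\[
\Pi(r):=\exp\Big(-\int_r^1\epsilon(\rho)\frac{d\rho}\rho\Big)\geq r^{1/2}.
\]
By \eqref{Fineq}, $(F/\Pi)'\le Car^{-1/2}\log(L/r)$ on $(0,1)$. Therefore $F(r)/\Pi(r)\geq F(1)-Ca\log L$. In view of \eqref{F1}, we can fix $L$ large and then $a$ small so that
\begin{equation}\label{Flower}
F(r)\geq\tfrac12c_2La\,\Pi(r)\geq\tfrac12c_2La\,r^{1/2}\qquad\text{for }0<r\le1 .
\end{equation}

\item[Step 5: Conclusion.] Constants may now depend on $a$ and $L$. Let $\lambda:=q/(8\kappa)$. Suppose, for a contradiction, that
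\[
|u(x,t)|^\kappa\le\frac\lambda{\log(1/|x|)}\qquad\text{for all small }|x|>0\text{ and all }t\in[T_o,T].
\]
Split the integrals that define $F$ and $\epsilon$ at $|x|=r^{1/4}$. Using $\int_{|x|>r^{1/4}}p_r\,dx\le2r^{3/4}$ and \eqref{Flower}, we find for small $r$ that
\[
F(r)\le C\Big(\log\frac1r\Big)^{-q/\kappa},\qquad\epsilon(r)\le\frac{4\lambda}{\log(1/r)}+Cr^{1/4}.
\]
The second bound gives $\Pi(r)\geq c(\log(1/r))^{-q/(2\kappa)}$ for small $r$. By \eqref{Flower}, this contradicts the first bound as $r\downarrow0$.

Since $u$ is odd, there are therefore $x_i\downarrow0$ and $t_i\in[T_o,T]$ with
\[
|u(x_i,t_i)-u(-x_i,t_i)|=2|u(x_i,t_i)|>2\lambda^{1/\kappa}|\log x_i|^{-1/\kappa}.
\]
This proves Theorem~\ref{thmD}.\qed
\end{description}

\end{document}
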